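\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sT}{\mathsf T}

\title[Joint moments for the circular $\beta$-ensemble]{The order of the differential equation for joint moments of circular $\beta$-ensemble characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The joint moments of a CUE characteristic polynomial and its derivative are governed by the $\sigma$-Painlev\'e V equation, a second-order equation containing the matrix size and the exponent as parameters. We find the least order of such an equation for the circular $\beta$-ensemble, for every $\beta>0$. If $\beta=2p/q$ with $p,q$ coprime, it is exactly $p+q$. If $\beta$ is irrational, there is no such equation of any order. For rational $\beta$ the proof passes through a linear equation of order exactly $pq$ with Painlev\'e V coefficients. For the COE and the CSE we give explicit equations of this kind.
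\end{abstract}
\maketitle

\section{Introduction}

Let $e^{i\theta_1},\dots,e^{i\theta_N}$ follow the circular $\beta$-ensemble, whose density is proportional to $\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^\beta$. The values $\beta=1,2,4$ give the COE, CUE and CSE. Up to a phase, the characteristic polynomial is the real function $V(\theta)=\prod_j2\sin\frac{\theta_j-\theta}{2}$. We consider the joint moments
\[
F_N(h,k):=\mathbb E\big[|V(0)|^{2k-2h}|V'(0)|^{2h}\big],\qquad k>-\tfrac12,\quad -\tfrac12<h<k+\tfrac12 .
\]
For fixed $k$ they are all encoded in either of the functions
\begin{equation}
\varphi(t):=\frac{\mathbb E\big[|V(0)|^{2k}e^{itV'(0)/V(0)}\big]}{F_N(0,k)},\qquad
\sigma:=\frac{D\varphi}{\varphi},\qquad\text{where } D:=t\frac{d}{dt}.
\end{equation}
Indeed, $F_N(h,k)/F_N(0,k)$ equals $(-1)^h\varphi^{(2h)}(0)$ for integer $h$, and otherwise it equals
\[
-\frac2\pi\Gamma(2h+1)\sin(\pi h)\int_0^\infty\Big(\varphi(t)-\sum_{0\le j<h}\frac{\varphi^{(2j)}(0)}{(2j)!}t^{2j}\Big)\frac{dt}{t^{2h+1}} .
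\]
Hughes \cite{Hu} studied the CUE moments as a model for those of Hardy's function. Their connection with Painlev\'e equations at finite $N$ is the following.

\medskip\noindent
{\bf Previous result} (Basor, Bleher, Buckingham, Grava, Its, Its and Keating \cite{B7}). {\it For $\beta=2$ and integers $N\ge k\ge1$, the function $\sigma$ solves the $\sigma$-Painlev\'e V equation}
\begin{equation}\label{PV}
(t\sigma'')^2=-4t\sigma'^3+(4k^2+t^2+4\sigma)\sigma'^2+t(N^2+2Nk-2\sigma)\sigma'+(\sigma-N^2-2Nk)\sigma .
\end{equation}

This has since been extended to real $k>-\frac12$ \cite{ABGS}. The large-$N$ limit, which involves Painlev\'e III$'$, is understood for real exponents \cite{AKW,ABGS,BW1}. There are versions for higher derivatives \cite{AGKW}, for the circular Jacobi ensemble \cite{BW2}, and for the orthogonal and symplectic groups \cite{ABKSW}. All these ensembles have $\beta=2$. For general $\beta$, Forrester \cite{Fo} evaluated the moments for integer $k$ by Jack polynomials, and Assiotis, Gunes and Soor \cite{AGS} proved convergence as $N\to\infty$. We ask what replaces \eqref{PV}.

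\subsection{Results}
For any $\beta$ and fixed $N$, the function $\varphi$ solves a linear equation of order $N+1$ (Lemma \ref{ode}). The force of \eqref{PV} is that one equation serves for all $N$ and $k$. Accordingly, we call an algebraic differential relation \emph{uniform} if its coefficients are polynomials in $N,k,t$ and it holds for all $N\ge1$, $k>-\frac12$ and $t>0$. By Lemma \ref{formal} it is enough that it hold for positive integers $N$ and $k$.

\begin{theorem}\label{main}
Let $\beta=2p/q$, where $p,q$ are coprime positive integers. There is a nonzero polynomial $P$ for which
\[
P(N,k,t,\sigma,D\sigma,\dots,D^d\sigma)=0
\]
is a uniform relation if and only if $d\ge p+q$. If $\beta$ is irrational, there is no such polynomial for any $d$.
\end{theorem}

Thus the order is $2$ for the CUE, $3$ for the COE and CSE, and at least $4$ otherwise. We may take $P$ irreducible, and then it stays nonzero when $(N,k)$ is specialised, with at most finitely many exceptions.

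Painlev\'e V is present for every rational $\beta$. Let $\varphi^{\rm CUE}_{M,K}$ be the function $\varphi$ with $(\beta,N,k)$ replaced by $(2,M,K)$, and put
\begin{equation}\label{MK}
M=p(N+1)-1,\qquad K=q(k+1)-1,\qquad T(t)=\varphi^{\rm CUE}_{M,K}(qt),\qquad \hat\sigma=DT/T .
\end{equation}
As a function of $qt$, $\hat\sigma$ solves \eqref{PV} with parameters $M,K$.

\begin{theorem}\label{linear}
For $\beta=2p/q$ there is a uniform relation $\sum_{j=0}^{pq}w_jD^j\varphi=0$ in which the $w_j$ are polynomials in $N,k,t,\hat\sigma,D\hat\sigma,\dots$, and $w_{pq}$ does not vanish identically as a function of $N,k,t$. There is no such relation of lower order.
\end{theorem}

Eliminating $\hat\sigma$ gives only the bound $pq+1$ in Theorem \ref{main}. To reach $p+q$ we show that $(\varphi,D\varphi,\dots,D^{pq-1}\varphi)$ is confined to a cone of rank-one $p\times q$ matrices.

For the COE and CSE there are explicit equations. For the CSE it is convenient to lower $K$ by one.

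\begin{theorem}\label{explicit}
Let $(\beta,q,M,K,c)$ be $(1,2,N-1,2k+1,4k+1)$ or $(4,1,2N+1,k-1,1-2k)$, with $k>\frac12$ in the second case. Define $T$ and $\hat\sigma$ from these $M,K$ as in \eqref{MK}, with $T=1$ if $M=0$. Then
\begin{equation}\label{expl}
4D^2\varphi-(4\hat\sigma+2c+2)D\varphi+\Big(D\hat\sigma+\hat\sigma^2+c\hat\sigma-\frac{q^2t^2}{4}\Big)\varphi=0 .
\end{equation}
\end{theorem}

The irrational case of Theorem \ref{main} is proved in \S\ref{s2}, the lower bound in \S\ref{s3} and the upper bound in \S\ref{s5}. Theorem \ref{linear} is proved in \S\ref{s4} and Theorem \ref{explicit} in \S\ref{s6}.

Several ideas come from earlier work. Rumanov \cite{Ru1,Ru2} found classical Painlev\'e structure in Tracy--Widom laws for even $\beta$, and the operator in \S\ref{s5} is a higher-order analogue of his. The series in \S\ref{s3} imitate the Fourier expansions of $\tau$-functions in conformal blocks \cite{LNR}. That such sums reduce operator-valued monodromy to matrices is the idea of Iorgov, Lisovyy and Teschner \cite{ILT}. Bershtein and Shchechkin \cite{BS} related Painlev\'e equations to blocks of central charge $-2$, which corresponds to $\beta=1,4$. The determinant count in \S\ref{s4} is in the spirit of the multiplicity estimates of \cite{BB}.

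\subsection{Next steps}
We do not have a closed formula for the polynomial $P$ for general $p,q$. The upper bound persists as $N\to\infty$ (see \S\ref{s6}), but we do not prove that $p+q$ is still the least order in the limit.

\section{Integral representations}\label{s2}

Throughout, $\nu=\beta/2$ and $\Delta$ is the Vandermonde product. The first formula is due to Winn \cite{Wi} for $\beta=2$; see \cite{Fo} for general $\beta$ and integer $k$.

\begin{lemma}\label{laguerre}
For $k>-\frac12$ and $t\ge0$,
\begin{equation}\label{lag}
\varphi(t)={\rm const}\cdot e^{-Nt/2}\int_{\mathbb R_+^N}\prod_jy_j^k(y_j+t)^ke^{-y_j}\,|\Delta(y)|^\beta dy .
\end{equation}
\end{lemma}
\begin{proof}
Put $\xi_j=-\frac12\cot(\theta_j/2)$ and $\mu=k+1+\nu(N-1)$. Then $V'(0)/V(0)=\sum\xi_j$, and under the weight $|V(0)|^{2k}$ the density of $\xi$ is proportional to $\prod(\frac14+\xi_j^2)^{-\mu}|\Delta(\xi)|^\beta$. The type $A$ Dunkl kernel $\mathsf E(y,z)$ of multiplicity $\nu$ is symmetric and satisfies \cite{Ro}
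\[
\mathsf E(y+t\mathbf 1,z)=e^{t\sum z_j}\mathsf E(y,z),\qquad
\int_{\mathbb R_+^N}\mathsf E(-y,z)\prod y_j^k\,|\Delta(y)|^\beta dy={\rm const}\prod z_j^{-\mu}\quad(\Re z_j>0).
\]
So $f(y)=\prod(y_j)_+^ke^{-y_j/2}$ has Dunkl transform ${\rm const}\prod(\frac12+i\xi_j)^{-\mu}$, and the transform of $f(y+t\mathbf 1)$ has the extra factor $e^{it\sum\xi_j}$. Apply Plancherel's theorem in $L^2(|\Delta|^\beta dy)$ \cite{dJ} to these two functions.
\end{proof}

\subsection{Companion integrals}
Let $k>0$. Moving $m$ of the variables in \eqref{lag} to the ray $-t+\mathbb R_+$ leads, for $\Im t\ne0$ and $0\le m\le N$, to
\[
Z_m(t):=e^{(m-\frac N2)t}t^{\alpha_\infty(m)}\int\prod_i\Big(1+\frac{s_i}t\Big)^k\prod_j\Big(1-\frac{s'_j}t\Big)^k\prod_{i,j}\Big(1+\frac{s_i-s_j'}t\Big)^{2\nu}d\lambda_{N-m}(s)\,d\lambda_m(s').
\]
Here branches are principal, $d\lambda_n=\prod s_i^ke^{-s_i}|\Delta(s)|^\beta ds$ on $0<s_1<\dots<s_n$, and
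\[
\alpha_\infty(m):=kN+2\nu m(N-m),\qquad \alpha_0(m):=\nu m(m-1)+(2k+1)m .
\]
Thus $Z_0$ is a multiple of $\varphi$. Taylor expansion of the integrand gives, uniformly as $t\to\infty$ in either half-plane,
\begin{equation}\label{asy}
Z_m\sim c(m)\,e^{(m-\frac N2)t}t^{\alpha_\infty(m)}I(m;t),\qquad I(m;t)\in1+t^{-1}\C[[t^{-1}]] .
\end{equation}
By Selberg's integral,
\begin{equation}\label{g}
\frac{c(m+1)}{c(m)}=g(m):=\frac{\Gamma(\nu(m+1))\,\Gamma(k+1+\nu m)}{\Gamma(\nu(N-m))\,\Gamma(k+1+\nu(N-m-1))}.
\end{equation}
From now on, differential polynomials have coefficients in $\C[N,k,t]$ and are homogeneous in each unknown. Relations for $\sigma$ and $\hat\sigma$ are the same as homogeneous relations for $\varphi$ and $T$.

\begin{lemma}\label{formal}
{\rm(i)} The coefficients of $I(m;t)$ are polynomials in $m,N,k$. Up to a constant factor, the formal expression \eqref{asy} is invariant under
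\begin{equation}\label{dual}
(\nu,m,N,k,t)\mapsto(1/\nu,-\nu m,-\nu N,-k/\nu,-t/\nu).
\end{equation}
{\rm(ii)} If a differential polynomial in $\varphi$, or in $\varphi$ and $T$, vanishes for a Zariski dense set of $(N,k)$, then it vanishes on their formal expansions with $N,k$ indeterminate. If it vanishes on the formal expansions, the relation is uniform.
\end{lemma}
\begin{proof}
(i) This is the familiar duality $\beta\leftrightarrow4/\beta$. Let $P_j=\sum s_i^j$, so that $P_0=n$. Integration by parts gives, for averages with respect to $\lambda_n$ and polynomials $f$ in $P_1,P_2,\dots$,
\[
\langle P_{j+1}f\rangle=\Big\langle\nu\sum_{i=0}^jP_iP_{j-i}f+\big(k+(1-\nu)(j+1)\big)P_jf+\sum_{l\ge1}lP_{l+j}\frac{\partial f}{\partial P_l}\Big\rangle .
\]
This determines all moments as polynomials in $n,k$. The logarithm of the integrand of $Z_m$ is
\[
\sum_{j\ge1}\frac{(-1)^{j-1}}{jt^j}\Big(kP_j+(-1)^jkP_j'+2\nu\sum_{i=0}^j\binom ji(-1)^iP_{j-i}P_i'\Big).
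\]
Both formulae are preserved by \eqref{dual} together with $P_j\mapsto(-\nu)^{1-j}P_j$, $P_j'\mapsto(-\nu)^{1-j}P_j'$. So are $(m-\frac N2)t$ and $\alpha_\infty(m)$.

(ii) The first assertion follows from (i). For $|t|\ge1$ and $|\arg t|\le3\pi/4$, Cauchy's estimate bounds the $J$th Taylor remainder of $\prod(1+s_i/t)^k$ by $(CP_1/|t|)^J(1+P_1)^C$. Hence, for all $k>-\frac12$, the expansions of $\varphi$ and $T$ are Gevrey of order one in a sector wider than $\pi$. Sums, products and derivatives inherit this property, and by Watson's theorem such a function is determined by its expansion.
\end{proof}

\begin{lemma}\label{ode}
The $Z_m$ are a basis of solutions of a linear equation of order $N+1$ over $\C(t)$, singular only at $0$ and $\infty$. If the numbers $\alpha_0(l)$, $0\le l\le N$, are distinct modulo $\Z$, every solution is a sum of terms $t^{\alpha_0(l)}\times(\text{entire function})$.
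\end{lemma}
\begin{proof}
This is Aomoto's method; compare \cite{FR}. Let $E_j$ be the integral $e^{Nt/2}Z_m$ with the elementary symmetric polynomial $e_j(y)$ inserted, where $y=(s,s'-t)$. Scaling gives $DE_j=(\alpha_0(N)+j)E_j-\int e_1e_j$. Integration by parts along the vector field $\sum_iy_i(y_i+t)(\partial_ie_j)\partial_i$ evaluates the last term, and yields
\[
DE_j=\big(\alpha_0(N-j)+jt\big)E_j-(j+1)E_{j+1}-(N-j+1)\big(k+1+\nu(N-j)\big)tE_{j-1},
\]
with $E_{-1}=E_{N+1}=0$. This system is equivalent to a scalar equation for $E_0$, and it is triangular at $t=0$. The $Z_m$ are independent by \eqref{asy}.
\end{proof}

\subsection{The Riemann--Hilbert problem}
Put $\omega=e^{i\pi k}$, $Q=e^{2\pi i\nu}$ and $[n]_Q=1+Q+\dots+Q^{n-1}$. For $t>0$ let $J_l$ be $e^{-Nt/2}$ times the integral of the absolute value of the integrand in \eqref{lag}, over ordered $y$ with $l$ points in $(-t,0)$ and the others in $(0,\infty)$. In the boundary value $Z_m^\pm(t)=Z_m(t\pm i0)$, each moved point lying beyond $0$ contributes $\omega^{\pm1}$, and a further $Q^{\pm1}$ for each unmoved point that it has passed. Summing over shuffles gives Gaussian binomial coefficients:
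\begin{equation}\label{jump}
Z_m^\pm=\sum_{l\le m}\omega^{\pm(m-l)}\binom{N-l}{m-l}_{Q^{\pm1}}J_l .
\end{equation}
So $(Z_m)$ has a constant unipotent jump on the positive axis. The jump on the negative axis is obtained from it by the symmetry
\begin{equation}\label{refl}
Z_{N-m}(-t)=\omega^{-N}Q^{-m(N-m)}Z_m(t),\qquad\Im t>0 .
\end{equation}
The jumps add only exponentially smaller terms. Hence \eqref{asy} holds in sectors wider than $\pi$ and may be differentiated, and the jumps give the Stokes matrices at infinity.

We use the following part of the theorem of Ramis \cite[Chapter 8]{vdPS}: the differential Galois group of a linear system over $\C(t)$ contains the exponential torus, the formal monodromy and the Stokes matrices at infinity. This group preserves all algebraic differential relations between solutions, and its Lie algebra $\mathfrak g$ contains the logarithms of the Stokes matrices.

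\begin{proof}[Proof of Theorem \ref{main} for irrational $\beta$]
Take $k>0$ outside $\Z+\nu\Z$. By \eqref{jump}, the entries next to the diagonal in the Stokes matrix are $[n]_Q(\omega-\omega^{-1}Q^{1-n})$, $1\le n\le N$, and are nonzero. The matrix unit with indices $m\ne m'$ has weight $m-m'$ for the torus and eigenvalue $Q^{2(m-m')(N-m-m')}$ for the formal monodromy. These pairs are distinct because $\nu$ is irrational. So $\mathfrak g$ contains every matrix unit on one side of and next to the diagonal, and by \eqref{refl} also those on the other side. Thus $\mathfrak g\supset\mathfrak{sl}_{N+1}$.

A relation between $\varphi,\dots,D^N\varphi$ therefore holds for every solution of the equation in Lemma \ref{ode}, and must be trivial. A nonzero $P$ would specialise to a nontrivial relation for some such $k$ and some $N>d$.
\end{proof}

\section{Fourier series at infinity and the lower bound}\label{s3}

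From now on $\nu=p/q$. Call $(N,k)$ \emph{admissible} if $N+1=q(L+1)$ with $L\ge1$ an integer, $k>0$, and $\omega$ is transcendental. In particular $k$ is then irrational.

\subsection{Factorisation of the jumps}
Let $T_u(t)$ be $(-1)^{(K-qk)u}$ times the integral $Z_u(qt)$ formed with parameters $(1,M,K)$ in place of $(\nu,N,k)$. For admissible $(N,k)$ define binary forms in $\xi=(\xi_0,\xi_1)$ by
\[
\cZ_j(\xi)=\sum_{l=0}^L\xi_0^{L-l}\xi_1^lZ_{j+ql}\quad(0\le j<q),\qquad
\cT(\xi)=\sum_{u=0}^M\xi_0^{M-u}\xi_1^uT_u .
\]
Since $Q$ is a primitive $q$th root of unity, the $q$-Lucas theorem says that $\binom{qa+b}{qa'+b'}_Q=\binom a{a'}\binom b{b'}_Q$ for $0\le b,b'<q$. For the row $\cZ=(\cZ_j)$, it turns \eqref{jump} into
\begin{equation}\label{jump2}
\cZ^+(\xi)=\cZ^-(\xi')\,(B^-)^{-1}B^+,\qquad \cT^+(\xi)=\cT^-(\xi'),\qquad \xi'=\big(\xi_0+(\omega^q-\omega^{-q})\xi_1,\ \xi_1\big),
\end{equation}
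where $B^\pm$ is the $q\times q$ matrix with entries $B^\pm_{lj}=\omega^{\pm(j-l)}\binom{q-1-l}{j-l}_{Q^{\pm1}}$. Similarly \eqref{refl} becomes
\begin{equation}\label{refl2}
\cZ_{q-1-j}(\xi_1,\xi_0;-t)=\omega^{-N}Q^{j(j+1)}\cZ_j(\xi;t),\qquad \cT(\xi_1,\xi_0;-t)=\omega^{-qM}\cT(\xi;t).
\end{equation}
The link between the two ensembles is that the same substitution $\xi\mapsto\xi'$ acts on both.

\subsection{Formal Fourier series}
Write $Z_m\sim c(m)\,\zeta(pm)$ and $T_u\sim\hat c(u)\,\hat\zeta(u)$, where $\zeta$ and $\hat\zeta$ are each an exponential, times a power of $t$, times a series in $1/t$ with constant term $1$. By Lemma \ref{formal} they make sense for any argument. The steps
\[
G(u):=\frac{c(u/p+q)}{c(u/p)}=\prod_{i=0}^{q-1}g\Big(\frac up+i\Big),\qquad
\hat G(u):=\frac{\hat c(u+1)}{\hat c(u)}=\pm q^{2M-4u-2}\frac{\Gamma(u+1)\Gamma(K+1+u)}{\Gamma(M-u)\Gamma(K+M-u)}
\]
are meromorphic in $u,N,k$. By Gauss's multiplication formula $G(u)/\hat G(u)$ is rational, and so is $\hat G(u+1)/\hat G(u)$.

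Let $x$ be a new indeterminate. Define $a_j,b_j\in\C(x,N,k)$ for $j\in\Z$ by
\[
a_0=b_0=\dots=b_{pq-1}=1,\qquad \frac{a_{j+1}}{a_j}=\frac{\hat G(x+j)}{\hat G(x)},\qquad \frac{b_{j+pq}}{b_j}=\frac{G(x+j)}{\hat G(x)},
\]
and put
\[
\sT:=\sum_{j\in\Z}a_j\,\hat\zeta(x+j),\qquad \sZ_a:=\sum_{j\equiv a\ ({\rm mod}\ pq)}b_j\,\zeta(x+j).
\]
To give these sums a meaning, treat $Y=e^{t/p}t^{(2pN-4x)/(pq)}$ and $\ell=\log t$ as indeterminates on which $D$ acts in the obvious way. Then $\zeta(x+j)/\zeta(x)$ is $Y^jt^{-2j^2/(pq)}$ times a power series in $1/t$, and $\hat\zeta(x+j)/\hat\zeta(x)$ is $Y^{pqj}t^{2(M-pN)j-2j^2}$ times such a series. So, apart from the common factors $\zeta(x)$ and $\hat\zeta(x)$, which we suppress, the sums lie in the differential field
\[
\mathfrak F=\mathbb K(Y,\ell)((t^{-1/(pq)})),\qquad \mathbb K=\overline{\C(x,N,k)} .
\]
The field of constants of $\mathfrak F$ is $\mathbb K$. Indeed, let $Df=0$, let $f_0t^e$ be the leading term of $f$, and let $f_1$ be the coefficient of $t^{e-1}$. Then $\partial_Yf_0=0$ and $Y\partial_Yf_1=-p(e+\partial_\ell)f_0$. As $f_1$ is rational in $Y$, both sides vanish, so $e=0$ and $f_0\in\mathbb K$. The same argument then shows $f-f_0=0$.

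We now compare the formal series with the integrals. Let $P$ be a differential polynomial in $q+1$ unknowns, and fix $a$.

\smallskip\noindent
$(*)$ \emph{Fix a power of $Y$ and an order in $1/t$. Let $(N,k)$ be admissible and let $x\equiv-a\pmod{pq}$ be an integer with $x$ and $pN-x$ large. To the given order, the coefficient of that power of $Y$ in $P(\sT,\sZ_a,\sZ_{a+p},\dots,\sZ_{a+(q-1)p})$ is a nonzero constant times the expansion of the corresponding coefficient of the form $P(\cT,\cZ_0,\dots,\cZ_{q-1})$.}

\smallskip
To see this, note that both are sums over tuples of indices $x+j$ with a fixed weighted total. Up to a common term, the exponent of $t$ is a quadratic function of the $j$'s with negative definite leading part, independent of $x,N,k$. So boundedly many tuples matter, and all of them occur in the finite sum. One tuple is obtained from another by equally many steps up and down, so $\hat G(x)$ cancels and the constants have the same ratios in both sums.

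Since the formal coefficients are rational in $x,N,k$, it follows that an identity for the forms, valid for all admissible pairs with $k$ in some interval, implies the identity for the formal series.

\begin{lemma}\label{transfer}
Let $P$ be a differential polynomial in two unknowns and let $a\in\Z$. The relation $P(T,\varphi)=0$ is uniform if and only if $P(\sT,\sZ_a)=0$. In that case the linearisation of $P$ in the second unknown at $(\sT,\sZ_a)$ annihilates every $\sZ_{a+pj}$.
\end{lemma}
\begin{proof}
Suppose $P(\sT,\sZ_a)=0$. After rescaling $Y$ and the two series, we may use $\hat G(x+a)$ in place of $\hat G(x)$ and assume that the terms with $j=a$ have coefficient $1$. Now $\hat G$ has a pole at $-1$ and $G$ has a pole at $-pq$. Neither vanishes at an integer, and both are finite at nonnegative integers. So the coefficients are regular at $x=-a$, and those with $j<a$ vanish there. Setting $x=-a$ and taking the lowest power of $Y$ gives the relation for the expansions of $T$ and $\varphi$. It is uniform by Lemma \ref{formal}.

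Conversely, let the relation be uniform and let $(N,k)$ be admissible. Then $P(T_0,Z_0)=0$. We use the Galois group of the pair of linear equations for $T$ and $\varphi$. By \eqref{jump2}, the logarithm of the Stokes automorphism for the positive axis is the sum of a nonzero multiple of $\xi_1\partial_{\xi_0}$, acting on both $\cZ$ and $\cT$, and the matrix $\log((B^-)^{-1}B^+)$. The first has torus weight $q$, and the diagonals of the second have weights $1,\dots,q-1$. So each of these parts lies in $\mathfrak g$.

All entries on these $q-1$ diagonals are nonzero. Indeed, they are Laurent polynomials in $\omega$ whose top terms are the entries of $\log B^+$. If $E$ has entries $E_{l,l+1}=[q-1-l]_Q$ and no others, then
\[
B^+=\sum_{j<q}\frac{(\omega E)^j}{[j]_Q!},\qquad \log B^+=\sum_{1\le j<q}\frac{(1-Q)^j(\omega E)^j}{j(1-Q^j)},
\]
and the claim follows.

By \eqref{refl2}, the negative axis gives the reflected elements of $\mathfrak g$. The exponential of $\xi_0\partial_{\xi_1}$ carries $(T_0,Z_0)$ to $(\cT(\xi),\cZ_0(\xi))$ with $\xi=(1,\xi_1)$ arbitrary. The element of weight $j$ fixes $\cT$ and moves $\cZ_0$ in the direction $\cZ_j$. Hence $P(\cT,\cZ_0)=0$, and the linearisation there annihilates $\cZ_1,\dots,\cZ_{q-1}$. Now apply $(*)$.
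\end{proof}

\subsection{The lower bound}
A uniform relation of order $d$ for $\sigma$ gives one of order $d+1$ for $\varphi$. Choose a nonzero uniform relation $P(\varphi)=0$ of least order $n$, and then of least degree. Its derivative with respect to $D^n\varphi$ is not a uniform relation, so by Lemma \ref{transfer} it is nonzero at $\sZ_0$. The linearisation $P'$ at $\sZ_0$ thus has order exactly $n$. We exhibit $p+q+1$ independent solutions of it.

First, $P'$ annihilates $\sZ_0$ by homogeneity. It also annihilates $Y\partial_Y\sZ_0$ and $\partial_x\sZ_0$, where $\partial_x$ acts on $Y$ and $\zeta(x)$ according to their definitions, because both derivations commute with $D$. These three series involve only powers $Y^j$ with $pq\mid j$. They are independent: the second is nonzero and has no $Y^0$ term, while the $Y^0$ term of the third has one more power of $t$ than that of the first.

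Second, Lemma \ref{transfer} gives the solutions $\sZ_{pj}$, $1\le j<q$.

Third, by Lemma \ref{formal} the substitution \eqref{dual} turns $P$ into a uniform relation for the ensemble with $p$ and $q$ exchanged. With $x\mapsto-x$ and $Y\mapsto{\rm const}\cdot Y^{-1}$, it identifies the two fields $\mathfrak F$. We claim that the constant can be chosen so that the two series $\sZ_0$ are proportional. For this it suffices that the second differences $b_{j+pq}b_{j-pq}/b_j^2$ correspond. By \eqref{g}, with $u=x+j$ and $\kappa=q(k+1)-p$, the second difference is
\[
q^{-4pq}\,\Pi(u)\,\Pi(u+\kappa)\,\Pi(pN-u)\,\Pi(pN-u+\kappa),\qquad \Pi(u):=\prod_{i=1}^q\prod_{l=1}^p(u+pi-ql).
\]
Duality exchanges $p$ and $q$ and changes the signs of $u$, $\kappa$ and $pN$, so it fixes the product of the four $\Pi$'s. The prefactor becomes $p^{-4pq}$, and rescaling $t$ in $t^{-2j^2/(pq)}$ contributes $\nu^{4pq}$, which restores $q^{-4pq}$. This proves the claim. Lemma \ref{transfer} for the dual ensemble now gives $p-1$ further nonzero solutions of $P'$, involving only powers of $Y$ congruent to $-qj$ modulo $pq$, for $j=1,\dots,p-1$ respectively.

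The residues $0$, $pj$ and $-qj$ that occur are distinct. So we have $3+(q-1)+(p-1)$ solutions independent over the constants, and $n\ge p+q+1$. This proves that $d\ge p+q$.

\section{Painlev\'e V and the linear equation}\label{s4}

We prove Theorem \ref{linear} by counting expressions that are linear in $\varphi$ and quadratic in $T$. There are three steps:
\begin{enumerate}
\item a determinant bounds their number at each fixed $N$;
\item letting $N\to\infty$ gives a bound independent of $N$;
\item this bound is smaller than the number of candidates, so there is a relation.
\end{enumerate}
Put $r=2pq+1$. The letters $C,C_0$ denote constants depending only on $p,q$.

\subsection{The count at fixed $N$}
Let $\mathcal P=\C[t,D_0,D_1,D_2]$ act on triples of functions, with $D_i$ differentiating the $i$th factor. Let $(N,k)$ be admissible with $N$ large, and put $N^*=N+2qM$ and $R=N^*+1$. To $P\in\mathcal P$ attach the row
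\[
f_m(P):=\sum_{m_0+q(m_1+m_2)=m}P(Z_{m_0},T_{m_1},T_{m_2}),\qquad 0\le m\le N^* .
\]
These rows form a $\C[t]$-module $\mathcal M$ closed under $D$. Their entries are the coefficients of the forms $P(\cZ_j,\cT,\cT)$. By \eqref{jump2} and \eqref{refl2}, \emph{every row has the same jumps as the integrals $Z_m$ in $N^*$ variables}.

For a triple with total $m$ put
\[
u_0=m_0-\tfrac N2,\quad u_i=m_i-\tfrac M2\ \ (i=1,2),\quad U=m-\tfrac{N^*}2,\quad \|u\|^2=\nu u_0^2+u_1^2+u_2^2 .
\]
Let $\varepsilon_\infty(m)$ be the largest sum of the three exponents $\alpha_\infty$ over such triples, and call the triples attaining it \emph{dominant}. Let $\varepsilon_0(m)$ be the smallest sum of the three exponents $\alpha_0$. Among triples with the same total, these sums differ by integers. A row has \emph{level at most} $e\in\Z$ if
\[
f_m=e^{Ut}t^{\varepsilon_\infty(m)+e}\big(\lambda_m+O(1/t)\big)\quad\text{for all }m.
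\]
We call $(\lambda_m)$ its leading vector. Applying $D$ raises the level by one and multiplies $\lambda_m$ by $U$.

\begin{lemma}\label{count}
For $0\le E\le N$, the rows of level at most $E$ form a space of dimension at most $\frac r2E^2+CN$.
\end{lemma}
\begin{proof}
The dominant triples minimise $\|u\|^2$, which is $\nu U^2/r$ plus a positive definite form in $\delta=(u_1-pu_0,u_2-pu_0)$. Every $m$ is the total of a triple with bounded $\delta$. So on dominant triples $\delta$ takes values in a finite set independent of $N$. Moreover $\delta$ determines $m$ modulo $r$, and $(m,\delta)$ determines the triple.

To leading order, $D_0/t$, $D_1/(qt)$ and $D_2/(qt)$ act as $u_0,u_1,u_2$. By interpolation, for each of these values of $\delta$ there is $P_\delta\in\mathcal P$ of degree $C_0$, independent of $N$ and $k$, whose leading vector picks out the dominant triples with that $\delta$. Generic combinations give, for each residue class $j$ modulo $r$, a row $g_j$ of level $C_0$ whose leading vector is nonzero exactly on that class.

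Take the $R$ rows $D^ig_j$ with $i$ less than the size of the class $j$, which is $N+O(1)$. Their leading vectors are independent, and their levels add up to $\frac r2N^2+O(N)$. They generate a free submodule $\mathcal M_0$, whose rows of level at most $E$ span at most $\frac r2E^2+CN$ dimensions. It remains to show that $\dim\mathcal M/\mathcal M_0\le CN$.

By Lemma \ref{ode} in $N^*$ variables, the monodromy of the rows about $0$ has the distinct eigenvalues $Q^{m(m-1)}\omega^{4m}$. This is also the multiplier of a product of three local solutions whose indices have total $m$. So, after a constant change of basis, the $m$th entry of every row is $t^{\varepsilon_0(m)}$ times an entire function. The determinant of any $R$ rows is therefore $t^{\sum\varepsilon_0(m)}$ times an entire function. Since $\sum U=0$, this function is a polynomial, of degree at most
\begin{equation}\label{deg}
\sum(\text{levels})-\sum_m\big(\varepsilon_0(m)-\varepsilon_\infty(m)\big).
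\end{equation}
By Cramer's rule $\mathcal M$ is free of rank $R$, and $\dim\mathcal M/\mathcal M_0$ is at most the degree of this polynomial for our basis of $\mathcal M_0$.

Completing squares in $\alpha_0$ and $\alpha_\infty$ gives, for some $\lambda$ independent of $m$,
\[
\varepsilon_0(m)-\varepsilon_\infty(m)\ge\frac{3\nu U^2}r+\lambda U+\frac{(1-\nu)N}2-\frac{\nu N^2}4-\frac{M^2}2-C .
\]
Here we used that the coefficients of $u_0$ and $u_i$ in $\alpha_0$, namely $\nu N+2k+1-\nu$ and $M+2K$, are in the ratio $1:q$ up to an additive constant. The mean of $U^2$ is $(R^2-1)/12$, and $\nu R^2/r=\nu(N+1)^2+2M^2+O(1)$. So the mean of the right side is at least $N/2-C$. As $R=rN+O(1)$, the quantity \eqref{deg} is at most $CN$.
\end{proof}

\subsection{The count for indeterminate $N$}
Let $\Bbbk=\C(N,k)$. For $P\in\Bbbk\otimes\mathcal P$ and $0\le n<r$, let $\Phi_n(P)\in\Bbbk(x)((1/t))$ be the coefficient of $Y^{pqn}$ in $P(\sZ_0,\sT,\sT)$, divided by the leading term of one fixed dominant triple. By $(*)$, at $x\in p\Z$ it gives the normalised expansion of $f_m(P)$ for $m=rx/p+qn$, to any fixed order, provided $x$ and $pN-x$ are large. These \emph{interior} indices $m$ are all but boundedly many. If $\Phi_0(P)=0$, then setting $x=0$ as in Lemma \ref{transfer} shows that $P(\varphi,T,T)=0$ is uniform, once denominators are cleared.

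\begin{lemma}\label{growth}
The vectors $\Phi(P)=(\Phi_n(P))_n$ with $\deg P\le d$ span a $\Bbbk$-space of dimension at most $\frac r2d^2+O(d)$.
\end{lemma}
\begin{proof}
Use $U$ in place of $x$ as the variable in each component. Let $\Lambda_e\subset\Bbbk(U)^r$ consist of the coefficients of $t^e$ in those $\Phi(P)$ that are $O(t^e)$. Then $\Lambda_e+U\Lambda_e\subset\Lambda_{e+1}$, and the $P_\delta$ show that $\Lambda_{C_0}$ contains the coordinate vectors. We prove that a nonzero finite-dimensional subspace $\Lambda\subset\Lambda_e$, of rank $\rho$ over $\Bbbk(U)$, satisfies
\begin{equation}\label{claim}
\dim\Lambda\le\rho e+C .
\end{equation}
Then $\Lambda_e=0$ for $e<-C$ and $\dim\Lambda_e\le r\max(e,0)+C$ always. Summing over $e\le d$ proves the lemma.

We first note that $\dim(\Lambda+U\Lambda)\ge\dim\Lambda+\rho$. Indeed, let $\Lambda'=\{v\in\Lambda:Uv\in\Lambda\}$. The map $v\mapsto U\otimes v-1\otimes Uv$ embeds $\Bbbk(U)\otimes\Lambda'$ in the kernel of the multiplication map $\Bbbk(U)\otimes\Lambda\to\Bbbk(U)^r$, so $\dim\Lambda'\le\dim\Lambda-\rho$.

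Choose elements $P_i$ giving a basis of $\Lambda$, and $r-\rho$ of the $P_\delta$ giving coordinate vectors complementary to its $\Bbbk(U)$-span. Fix $k$ and let $N\to\infty$ through admissible pairs for which these independence properties persist. Put $E=\lfloor N/2\rfloor$. Apply the operators $t^aD^b$ to the corresponding rows. At each level $e'$ with $\max(e,C_0)\le e'\le E$, we obtain a space of leading terms of dimension at least
\[
\dim\Lambda+\rho(e'-e)+(r-\rho)(e'-C_0).
\]
These leading terms are rational functions with a fixed denominator and degree at most $E+O(1)$. They are determined by their values at the $N-O(1)$ interior points of each class. So the resulting rows span a space of dimension at least
\[
\tfrac r2E^2+(\dim\Lambda-\rho e-C)E-O(1).
\]
Here $O(1)$ may depend on the $P_i$, but not on $N$.

In the $O(1)$ non-interior entries the level is at most $E+O(1)$. Hence a subspace of codimension $O(1)$ has level at most $E$. Comparing with Lemma \ref{count}, dividing by $E$ and letting $N\to\infty$ gives \eqref{claim}.
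\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $\mathcal W_d$ be the $\Bbbk$-span of the expressions
\[
t^aD^b(T^2),\qquad t^aD^b\big(TD^2T-(DT)^2\big),\qquad a+b\le d .
\]
No nontrivial combination of them vanishes uniformly. By Lemma \ref{transfer} we may check this for $\sT$. Consider the normalised coefficients of $Y^0$ and $Y^{pq}$. For $\sT^2$ both have nonzero leading term of order $t^0$. For $\sT D^2\sT-(D\sT)^2$ the terms of order $t^2$ are respectively zero and nonzero. Each application of $D$ multiplies a leading term by $t$ and by a nonconstant linear function of $x$. So the leading terms of each order are independent, and $\dim\mathcal W_d=(d+1)(d+2)$.

The map $(w_j)\mapsto\Phi\big(\sum_{j=0}^{pq}w_jD^j\varphi\big)$ sends $\mathcal W_d^{\,pq+1}$ to a space of dimension at most $(pq+\frac12)d^2+O(d)$. For large $d$ it has a kernel. Dividing by $T^2$, we obtain a uniform linear equation of order at most $pq$, not all of whose coefficients vanish.

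By Lemma \ref{transfer}, any such equation, with $\sT$ in place of $T$, is nontrivial and is solved by $\sZ_0,\dots,\sZ_{pq-1}$. These are independent over the constants, since they involve different powers of $Y$. So its order is at least $pq$.
\end{proof}

\section{A second Riemann--Hilbert problem and the upper bound}\label{s5}

Let $\mathcal K\subset\mathfrak F$ be the field generated over $\C(N,k,t)$ by $D\sT/\sT$ and its derivatives. By \eqref{PV} and Lemmas \ref{formal} and \ref{transfer}, its transcendence degree over $\C(N,k,t)$ is at most $2$. We shall show that the ratios $D^j\sZ_0/\sZ_0$ add at most $p+q-2$ to this. By Lemma \ref{transfer}, that gives the required relation of order $p+q$.

The case $p=q=1$ is \eqref{PV}. By Lemma \ref{formal} the least order is symmetric in $p$ and $q$, so we assume $\nu<1$.

\subsection{An equation in an auxiliary variable}
Let $(N,k)$ be admissible with $k<\nu$, and let $\Im t>0$. Let $\mu_m^N$ be the form
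\[
e^{-Nt/2}\prod y_j^k(y_j+t)^ke^{-y_j}\prod_{i<j}(y_i-y_j)^{2\nu}dy,
\]
with $N-m$ points on $\mathbb R_+$ and $m$ points on $-t+\mathbb R_+$. Branches are principal, and the points are labelled so that each $y_i-y_j$ is positive or in the upper half-plane. The total mass is $\omega^{-m}Z_m$. For $z$ off the two horizontal lines through $0$ and $-t$, put
\begin{align*}
A_m(z)&=\int\prod_j(y_j-z)^{-\nu}\mu_m^N,\\
B_m(z)&=e^{-t/2}\int_{z+\mathbb R_+}\frac{\eta^k(\eta+t)^ke^{-\eta}}{(\eta-z)^\nu}\int\prod_j\frac{(\eta-y_j)^{2\nu}}{(y_j-z)^\nu}\,\mu_m^{N-1}\,d\eta ,
\end{align*}
with $B_{-1}=B_N=0$.

Integration by parts along $\sum_iy_i(y_i+t)(y_i-z)^{-1}\partial_i$, combined with scaling as in Lemma \ref{ode}, shows that $A=A_m$ solves the Belavin--Polyakov--Zamolodchikov equation
\begin{equation}\label{BPZ}
\nu DA=z(z+t)A_{zz}+\big(z(z+t)-(k-\nu)(2z+t)-\nu z\big)A_z+\nu N\big(z+\tfrac t2\big)A .
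\end{equation}
Substituting a series in $1/z$, we find that the expansion of $A_m$ at $z=\infty$ is a constant multiple of $\Psi[Z_m]$, where
\[
\Psi[Z]:=z^{-\nu N}\sum_{j\ge0}z^{-j}O_jZ,\qquad O_j=\frac{(-\nu D)^j}{j!}+(\text{lower order})\in\C[N,k,t][D].
\]

\begin{lemma}\label{zode}
There is a finite set $J=\{0,\dots,C\}$ such that, for each $\xi_1$, the $q$ series $\Psi[\cZ_j(1,\xi_1)]$ are annihilated by an operator $\mathcal L$ of order $2q$ in $\partial_z$ with these properties.
\begin{enumerate}
\item[(a)] Its coefficients are polynomials in $z$ of degree at most $C$.
\item[(b)] Every finite point is at worst a regular singularity. The exponents lie in $J\cup(k+1-\nu+J)$ at $0$ and $-t$, and in $J$ elsewhere.
\item[(c)] At $\infty$, each of $\mathcal L$ and $e^z\mathcal Le^{-z}$ has an indicial polynomial of degree $q$. The corresponding powers of $z$ lie in $-\nu N-J$ and in $2k+\nu(N-1)-J$ respectively.
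\end{enumerate}
\end{lemma}
\begin{proof}
Since $\nu<1$, the functions $A_m$ and $e^zB_m$ are continuous up to the two lines and grow at most polynomially. On the real line put $n=N-m$ and $X^\pm=B_m^\pm-[n]_{Q^{\pm1}}A_m^\pm$.

For $z>0$, split the integrals according to the number $a$ of real $y_j$ lying to the left of $z$. That part has weight $e^{\pm i\pi\nu a}$ in $A_m^\pm$ and weight $e^{\pm i\pi\nu a}[n-a]_{Q^{\pm1}}$ in $B_m^\pm$. For $z<0$, the function $X^\pm$ is $(\omega Q^{n-1})^{\pm1}$ times an integral over $z<\eta<0$. Hence
\begin{equation}\label{zjump}
\begin{aligned}
A_m^+-A_m^-&=(1-Q)Q^{-n}X^+, &\quad X^+&=Q^{2n-1}X^- &\quad&(z>0),\\
A_m^+&=A_m^-, & X^+&=\omega^2Q^{2n-2}X^- &&(z<0).
\end{aligned}
\end{equation}
On the line through $-t$ the same relations hold with $n=m$ and with $Q^{N-m}B_{m-1}$ in place of $B_m$.

All these coefficients depend only on $m$ modulo $q$. So, for any constant $\gamma$, the $2q$ sums $\sum_l\gamma^lA_{j+ql}$ and $\sum_l\gamma^lB_{j+ql}$, $0\le j<q$, span a space that is preserved by analytic continuation. Take $\gamma=\omega^q\xi_1$, so that the first $q$ sums have the required expansions.

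These $2q$ functions of $z$ are independent. Indeed, by \eqref{zjump} the $B_m$ also solve \eqref{BPZ}. A linear relation at one value of $t$ then holds with all its $t$-derivatives, and so for all $t$. As $z\to\infty$, up to nonzero constants,
\[
A_m\sim z^{-\nu N}Z_m,\qquad B_m\sim e^{-z-t/2}z^{2k+\nu(N-1)}Z_m^{(N-1)},
\]
where the last integral has $N-1$ variables. Lemma \ref{ode} shows that the relation is trivial.

By \eqref{zjump}, continuation about $0$ multiplies $X$ by $e^{2\pi i(k-\nu)}$ and changes $A_m$ by a multiple of $X$. The functions are bounded and $0<k+1-\nu<1$. So the space has a basis of $q$ holomorphic functions and $q$ holomorphic multiples of $z^{k+1-\nu}$. The same is true at $-t$.

The jumps mix the $A$'s and $B$'s only by adding exponentially smaller terms, so the growth bounds hold for derivatives too. The monic operator annihilating the $2q$ functions therefore has rational coefficients. Comparing exponents at $0$, $-t$ and $\infty$ shows that their Wronskian is
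\[
\big(z(z+t)\big)^{q(k+1)-p-q^2}e^{-qz}\times(\text{a nonzero polynomial of degree at most }p).
\]
This bounds the number of apparent singularities and all the exponents, and (a)--(c) follow.
\end{proof}

Let $\Omega$ be an algebraic closure of $\mathfrak F$, regarded now as a field of constants for $\partial_z$. Put $\mathcal A=\Omega(z)[\partial_z]$ and $\mathcal F=z^{-\nu N}\Omega((1/z))$.

\begin{lemma}\label{irred}
For each $a$, the $q$ series $\Psi[\sZ_{a+pj}]$ form a basis of the solutions in $\mathcal F$ of an irreducible operator $\mathcal L_a\in\mathcal A$ of order $2q$.
\end{lemma}
\begin{proof}
The existence of a common annihilator of order at most $2q$ and degree at most $C$ is expressed by the vanishing of minors. These are differential polynomials, homogeneous in each of the $q$ functions. By Lemma \ref{zode} and $(*)$, our $q$ series have such an annihilator.

By Theorem \ref{linear}, the function $\sigma$ satisfies some nonzero uniform equation. So $N,k,t$ and all the $D^j\varphi/\varphi$ lie in a finitely generated integral domain, which Lemma \ref{transfer} embeds in $\mathfrak F$ by $\varphi\mapsto\sZ_a$. By Lemma \ref{formal}, evaluation at admissible $(N,k)$ with $k<\nu$, and at $\Im t>0$, gives a Zariski dense set of points of its spectrum. The existence of an operator of order $2q$ that satisfies (a)--(c) and annihilates $\Psi[\varphi]$ is a constructible condition. It holds on this dense set, by Lemma \ref{zode} with $\xi_1=0$, and hence at the generic point. This gives $\mathcal L_a$ satisfying (a)--(c) and annihilating $\Psi[\sZ_a]$.

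Consider a right factor of $\mathcal L_a$. At infinity, let it have $n_A$ formal solutions of power type and $n_B$ of exponential type. Let $n'$ be the total number of its non-integer exponents at $0$ and $-t$. The residue theorem, applied to the logarithmic derivative of its Wronskian, gives
\[
n'(k-\nu)\equiv-n_A\nu N+n_B\big(2k+\nu(N-1)\big)\pmod\Z .
\]
Since $N$ and $k$ are indeterminates, $n'=2n_B$, $n_A=n_B$ and $\nu n_B\in\Z$. So $q$ divides $n_B$, and the factor has order $0$ or $2q$.

Thus $\mathcal L_a$ is irreducible, and it must be the common annihilator found above. By (c) it has at most $q$ independent solutions in $\mathcal F$. Our $q$ series are independent, because their first coefficients determine the Wronskian matrix of the $\sZ_{a+pj}$.
\end{proof}

\subsection{The cone of rank-one matrices}
Reduce each $O_j$ modulo the equation of Theorem \ref{linear}. Then $\Psi[Z]$ becomes a linear function $\Psi(v)$ of the vector $v=(Z,DZ,\dots,D^{pq-1}Z)$, with coefficients in $\mathcal K$. As $O_j$ has order $j$, the map $\Psi:\Omega^{pq}\to\mathcal F$ is injective.

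Let $\mathcal Y$ be the set of $v$ for which $\Psi(v)$ has a nonzero annihilator of order at most $2q$ and degree at most $C$. This is an algebraic cone defined over $\mathcal K$, and it contains the vector of $\sZ_0$. We claim that
\begin{equation}\label{dimY}
\dim\mathcal Y\le p+q-1 .
\end{equation}

The vectors of $\sZ_0,\dots,\sZ_{pq-1}$ form a basis of $\Omega^{pq}$, since their Wronskian is nonzero. So $\Omega^{pq}=V_0\oplus\dots\oplus V_{p-1}$, where $V_a$ is spanned by the vectors of the $\sZ_{a+pj}$. By Lemma \ref{irred}, $\mathcal E_a=\mathcal A/\mathcal A\mathcal L_a$ is a simple module of rank $2q$, and $\Psi(V_a)$ is the image of $\operatorname{Hom}(\mathcal E_a,\mathcal F)$ under evaluation at $1$.

Let $0\ne v\in\mathcal Y$. The module $\mathcal A\Psi(v)$ lies in a sum of simple modules of rank $2q$, and has rank at most $2q$. It is therefore simple, and isomorphic to one of them, say $\mathcal E$. So $v$ has components only in those $V_a$ with $\mathcal E_a\cong\mathcal E$.

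Since $\operatorname{End}\mathcal E=\Omega$, the $\mathcal E$-isotypic part of $\mathcal F$ is $\mathcal E\otimes_\Omega H$, where $H=\operatorname{Hom}(\mathcal E,\mathcal F)$ has dimension $q$. In it we have $\Psi(V_a)=s_a\otimes H$ for some $s_a\in\mathcal E$. The $s_a$ are independent over $\Omega$, because $\Psi$ is injective. Hence an element $\sum s_a\otimes h_a$ generates a simple module only if the $h_a$ span a line.

Thus $\mathcal Y$ lies in finitely many cones of rank-one matrices of size at most $p\times q$, which proves \eqref{dimY}. The point $(\sZ_0:D\sZ_0:\dots:D^{pq-1}\sZ_0)$ therefore lies on a projective variety over $\mathcal K$ of dimension at most $p+q-2$. Higher derivatives are given by Theorem \ref{linear}. This is the bound we needed, and the proof of Theorem \ref{main} is complete.

\section{The COE, the CSE and the scaling limit}\label{s6}

\begin{proof}[Proof of Theorem \ref{explicit}]
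By Lemma \ref{formal}, whose proof applies to the present $M,K$, we may assume that $(N,k)$ is admissible, $k>1$, and $n=\min(N,M)$ is large. The relations \eqref{jump2} and \eqref{refl2} hold whenever $K-qk$ is an integer. So we can repeat the proof of Lemma \ref{count} with a single factor $T$, and this time count exactly.

There are $N+qM+1=3n+2$ entries. Put $\rho=u_1-pu_0$, so that $3(\nu u_0^2+u_1^2)=\nu U^2+\rho^2$. The dominant pairs have $\rho=\frac12$ for $n+1$ values of $m$, and $\rho=-\frac12$ for another $n+1$. For the remaining $n$ values the two pairs with $\rho=\pm\frac32$ tie. Since now $M+2K=q(\nu N+2k+1-\nu)$ exactly,
\[
\sum_m\big(\varepsilon_0(m)-\varepsilon_\infty(m)\big)=\sum_m\Big(\nu U^2+\rho^2+\frac{(1-\nu)N}2-\frac{\nu N^2+M^2}4\Big)=\frac{3n^2+9n+2}2 .
\]

The operator $\mathcal D=D_1-2D_0$ acts to leading order as $q\rho t$. Put $\mathcal S=\mathcal D^2-q^2t^2/4$ and let $\gamma$ be generic. Take the rows given by $1$ and $\mathcal D$ with their first $n$ derivatives, and the row given by $(\mathcal D+\gamma t)\mathcal S$ with its first $n-1$ derivatives. Their leading vectors are independent, and their levels add up to $(3n^2+9n+2)/2$. So \eqref{deg} vanishes, and these rows are a basis of $\mathcal M$.

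Expand the row of $\mathcal S$ in this basis. It has level at most $2$, and its leading vector vanishes where $\rho=\pm\frac12$. So only terms of level at most $1$ occur, and some operator
\[
\mathcal S+c_1D_1+c_0D_0+c't+c''
\]
annihilates every entry.

Consider the relative order $t$ in the entries with $\rho=\pm\frac12$. Non-dominant pairs are smaller by a factor $t^{-4}$ and do not contribute. Using $2\nu=p^2$, we get
\[
\big(2q\rho\,b-q(u_1+pu_0)\big)+(qu_1+4u_0)+c_1qu_1+c_0u_0+c'=0,\qquad b=KM+\tfrac12M^2-2kN-\nu N^2 .
\]
This holds on both lines, hence identically in $u_0,u_1$. So $c_1=-2b$, $c_0=4b-2$ and $c'=0$. In both cases $-2b=c$. Finally, letting $t\to0$ in the entry $m=0$ gives $c''=0$. That entry, divided by $T$, is \eqref{expl}.
\end{proof}

We end with the limit $N\to\infty$. For $k>0$, the variable $V'(0)/(NV(0))$ converges in law under the weight $|V(0)|^{2k}$ \cite{AGS}. So $\varphi(s/N)$ converges for $s>0$ to a function $\varphi_\infty(s)$. By \eqref{lag} we have $|\varphi(s/N)|\le e^{|s|/2}$ for $\Re s>0$, and Vitali's theorem gives convergence of all derivatives.

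Put $t=s/N$ in Theorem \ref{main} and take the leading coefficient in $N$. For $\beta=2p/q$, this gives a nonzero equation of order at most $p+q$, polynomial in $k$ and $s$, for $D\varphi_\infty/\varphi_\infty$. Likewise, when $K>0$, equation \eqref{expl} holds for $\varphi_\infty$ with the term in $t^2$ deleted. In that limit $\hat\sigma$ is the solution of the $\sigma$-Painlev\'e III$'$ equation from \cite{B7,ABGS} with parameter $K$, evaluated at $2s$.

\begin{thebibliography}{99}
\bibitem{ABGS} T. Assiotis, B. Bedert, M.A. Gunes and A. Soor, On a distinguished family of random variables and Painlev\'e equations, arXiv:2009.04760.
\bibitem{ABKSW} T. Assiotis, T. Bothner, J.P. Keating, N. Simm and F. Wei, Painlev\'e representations for joint moments of characteristic polynomials from the orthogonal and unitary symplectic groups, arXiv:2610.29947.
\bibitem{AGKW} T. Assiotis, M.A. Gunes, J.P. Keating and F. Wei, Exchangeable arrays and integrable systems for characteristic polynomials of random matrices, arXiv:2407.19233.
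\bibitem{AGS} T. Assiotis, M.A. Gunes and A. Soor, Convergence and an explicit formula for the joint moments of the circular Jacobi $\beta$-ensemble characteristic polynomial, arXiv:2110.05406.
\bibitem{AKW} T. Assiotis, J.P. Keating and J. Warren, On the joint moments of the characteristic polynomials of random unitary matrices, arXiv:2005.13961.
\bibitem{B7} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and J.P. Keating, A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions, arXiv:1811.00064.
\bibitem{BS} M. Bershtein and A. Shchechkin, Painlev\'e equations from Nakajima--Yoshioka blowup relations, {\it Lett. Math. Phys.} {\bf 109} (2019).
\bibitem{BB} D. Bertrand and F. Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 18} (1985).
\bibitem{BW1} T. Bothner and F. Wei, Asymptotic analysis of a family of Painlev\'e functions with applications to CUE derivative moments, arXiv:2511.18118.
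\bibitem{BW2} T. Bothner and F. Wei, Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations, arXiv:2608.24423.
\bibitem{Fo} P.J. Forrester, Joint moments of a characteristic polynomial and its derivative for the circular $\beta$-ensemble, arXiv:2012.08618.
\bibitem{FR} P.J. Forrester and E.M. Rains, A Fuchsian matrix differential equation for Selberg correlation integrals, {\it Comm. Math. Phys.} {\bf 309} (2012).
\bibitem{Hu} C.P. Hughes, On the characteristic polynomial of a random unitary matrix and the Riemann zeta function, Ph.D. Thesis, University of Bristol (2001).
\bibitem{ILT} N. Iorgov, O. Lisovyy and J. Teschner, Isomonodromic tau-functions from Liouville conformal blocks, {\it Comm. Math. Phys.} {\bf 336} (2015).
\bibitem{dJ} M.F.E. de Jeu, The Dunkl transform, {\it Invent. Math.} {\bf 113} (1993).
\bibitem{LNR} O. Lisovyy, H. Nagoya and J. Roussillon, Irregular conformal blocks and connection formulae for Painlev\'e V functions, {\it J. Math. Phys.} {\bf 59} (2018).
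\bibitem{vdPS} M. van der Put and M.F. Singer, {\it Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{Ro} M. R\"osler, Riesz distributions and Laplace transform in the Dunkl setting of type A, {\it J. Funct. Anal.} {\bf 278} (2020).
\bibitem{Ru1} I. Rumanov, Classical integrability for beta-ensembles and general Fokker--Planck equations, {\it J. Math. Phys.} {\bf 56} (2015).
\bibitem{Ru2} I. Rumanov, Painlev\'e representation of Tracy--Widom$_\beta$ distribution for $\beta=6$, {\it Comm. Math. Phys.} {\bf 342} (2016).
\bibitem{Wi} B. Winn, Derivative moments for characteristic polynomials from the CUE, {\it Comm. Math. Phys.} {\bf 315} (2012).
\end{thebibliography}
\end{document}
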